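# A short proof that the isoperimetric Wulff crystal of planar percolation becomes round at criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao proved that the Wulff crystal for isoperimetry in supercritical site percolation on the triangular lattice tends to a disc as $p\downarrow 1/2$, and found the asymptotics of the isoperimetric constant. His proof rests on an earlier paper that constructs first-passage percolation on continuum clusters. We prove the full theorem without using any result of either paper. From the near-critical scaling limit we need only the crossing probabilities of finitely many polygons. The key step is that disjoint open crossings can be pulled apart one at a time, using only the one-arm estimate.

## 1. Introduction

### The theorem

Consider site percolation with parameter $p>1/2$ on the triangular lattice $\mathbb T$ with unit edges. We identify each site with its hexagon in the dual tiling. Write $B(z,r)$ for a closed Euclidean disc and $[z]$ for the site nearest to $z$.

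Let $T(S)$ be the number of open sites in a set $S$, and let $T(x,y)$ be the minimum of $T(\gamma)$ over paths $\gamma$ from $[x]$ to $[y]$. The *time constant* $\mu_p(z)=\lim_n T(0,nz)/n$ exists almost surely and in $L^1$, and is a norm [K2].

Let $\gamma=(v_0,\dots,v_n)$ be a path with $v_0\ne v_n$. For $0<i<n$, the *fan* at $v_i$ consists of the neighbours of $v_i$ strictly after $v_{i-1}$ and strictly before $v_{i+1}$ in counterclockwise order. Let $\partial^+\gamma$ be the union of the fans. The path is *right-most* if it uses no oriented edge twice, all its fans are nonempty, and it avoids $\partial^+\gamma$. Put
$$b(x,y)=\min\{T(\partial^+\gamma):\gamma\text{ an open right-most path from }x\text{ to }y\}.$$
Let $\tilde z$ be the site of the infinite open cluster nearest to $z$ in $\ell^\infty$, with ties broken by a fixed rule. The *boundary norm* is
$$\beta_p(z)=\lim_{n\to\infty} b(\tilde 0,\widetilde{nz})/n.\tag{1}$$

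The *isoperimetric constant* $\varphi_p$ is the infimum of the $\beta_p$-lengths of Jordan curves enclosing area 1. The *Wulff crystal* and its normalization are
$$W_p=\{x:\ u\cdot x\le\beta_p(u)\text{ whenever }|u|=1\},\qquad \widehat W_p=W_p/\sqrt{\operatorname{Leb}(W_p)}.$$
Finally, fix $\epsilon_0\in(0,1/2)$ and define the correlation length
$$L(p)=\inf\{n\ge1: P_p([0,n]^2\text{ has a closed left-right crossing})\le\epsilon_0\}.$$

**Theorem.**

1. For $p>1/2$, the limit (1) exists almost surely, and $\beta_p=\mu_p$.
2. There is $\nu\in(0,\infty)$ such that $L(p)\mu_p(u)\to\nu$ as $p\downarrow1/2$, uniformly over $|u|=1$.
3. As $p\downarrow 1/2$, we have $L(p)\varphi_p\to2\sqrt\pi\,\nu$, and $\widehat W_p\to B(0,1/\sqrt\pi)$ in the Hausdorff metric.

### Previous work

Biskup, Louidor, Procaccia and Rosenthal [BLPR] introduced the boundary norm for bond percolation on $\mathbb Z^2$ and conjectured that the crystal becomes round. Chayes, Chayes and Durrett [CCD] showed that $\mu_p$ has order $1/L(p)$. Part 3 is the main theorem of Yao [Y2]. It follows quickly from parts 1 and 2, which contain all the work.

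- Part 1 is in [Y2]. The proof uses a concatenation lemma for right-most paths, the Antal–Pisztora chemical distance estimate, and the Rossignol–Théret law of large numbers for flows through tilted cylinders.
- Part 2 is quoted in [Y2] from [Y1]. Starting from the scaling limit of Garban, Pete and Schramm [GPS1], that paper constructs near-critical continuum clusters and a first-passage model on them. It proves convergence of the discrete passage times and a continuum law of large numbers, and finishes with two renormalization arguments. Its tools include six-arm, half-plane and wedge arm estimates.

I know of no other proof. The recent paper [Y3] describes the continuum model by loops. Roundness of other Wulff crystals is proved in [DC] and [MM].

### What is new

The statement is Yao's, and the contribution here is the proof. It has three ingredients.

- An exact formula for $b$ reduces part 1 to a short geometric argument, with none of the three tools above (Section 3).
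- A separation lemma compares the numbers of disjoint crossings of differently oriented rectangles (Section 5). It replaces the continuum clusters, the continuum first-passage model and the multi-arm estimates.
- A subadditive count $Z$ of long open paths turns this comparison into part 2 (Sections 4 and 6).

A reader who accepts [Y1], as [Y2] does, needs only Sections 3 and 7.

## 2. Quoted results

We use Menger's theorem, planar duality, the BK inequality [G] and leftmost crossings [K1, Chapter 2]. We also use the following facts, none of which concerns passage times or isoperimetry.

**(A) Fixed $p>1/2$** [G, K1]. The diameter of the closed cluster of a site, and the distance from a site to the infinite open cluster, have exponential tails.

**(B) Classical near-critical estimates** [K3; N, Sections 3, 4 and 7]. As $p\downarrow1/2$, we have $L(p)\to\infty$, and
$$\lambda(p):=(p-\tfrac12)L(p)^2\pi_4(L(p))$$
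stays bounded away from $0$ and $\infty$. Here $\pi_4(n)$ is the critical alternating four-arm probability to distance $n$.

On the rescaled lattice $L(p)^{-1}\mathbb T$, let $\psi_p(\rho)$ be the supremum over $z$ of the probability that an open path joins $B(z,\rho)$ to the complement of $B(z,1/2)$. On that lattice,
$$\lim_{\rho\to0}\limsup_{p\downarrow1/2}\psi_p(\rho)=0,\tag{2}$$
$$\lim_{r\to\infty}\limsup_{p\downarrow1/2}P_p\big(\text{a closed path of diameter}\ge r\text{ meets }B(0,r)\big)=0.\tag{3}$$

**(C) The scaling limit** [GPS1, Theorems 1.4 and 9.5, Section 10; GPS2, Lemma 2.3]. A *quad* is a closed Jordan domain with two disjoint marked boundary arcs. It is *crossed* if the open hexagons connect these arcs inside it.

For each $\lambda>0$ there is a law $P^\lambda$ of quad crossings, invariant under translations and rotations, with the following property. For percolation on $n^{-1}\mathbb T$ with $(p-\frac12)n^2\pi_4(n)\to\lambda$ as $n\to\infty$, the joint law of the crossing events of finitely many quads converges to their law under $P^\lambda$. The limiting crossing probability is continuous in the quad.

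([GPS1] uses one particular parametrization $p=p(n,\lambda)$. The form above follows from it by monotonicity in $p$ and the scale covariance of $P^\lambda$.)

**(D)** The probability $F(\lambda)$ that the unit square is crossed under $P^\lambda$ is strictly increasing in $\lambda$ [AS, Theorem 2(a)].

Statement (C) is the one deep input, and it also underlies [Y1]. We use (D) only to match the definition of $L(p)$, as follows.

Let $\lambda$ be a subsequential limit of $\lambda(p)$. The closed crossing probability of $[0,n]^2$ exceeds $\epsilon_0$ for $n=L(p)-1$, and is at most $\epsilon_0$ for some $n\in[L(p),L(p)+1]$. By duality and (C), both probabilities tend to $1-F(\lambda)$ along the subsequence. Hence $F(\lambda)=1-\epsilon_0$, which determines $\lambda$. Therefore:

> As $p\downarrow1/2$, joint crossing probabilities on $L(p)^{-1}\mathbb T$ converge to those of a single law $P^*$, invariant under translations and rotations.

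## 3. The boundary norm is the time constant

In this section $p>1/2$ is fixed, so almost surely all closed clusters are finite.

For a finite connected set $S$ of sites, let $\hat S$ be its union with all closed clusters that meet it or are adjacent to it. Then $\hat S$ is finite and connected, $T(\hat S)=T(S)$, and all outside neighbours of $\hat S$ are open.

Let $U$ be a component of the complement of $\hat S$. Both $U$ and its complement are connected, so the hexagon edges between $U$ and $\hat S$ form one simple closed curve. For the unbounded component $U$, let $\Gamma(S)$ be the set of sites of $U$ along this curve. Then $\Gamma(S)$ is open and connected, and it meets every path from $S$ to infinity.

Let $x,y$ be distinct, nonadjacent sites of one open cluster. A *wall* for $(x,y)$ is a finite connected set of sites that contains a neighbour of $x$ and a neighbour of $y$, and is disjoint from some open path from $x$ to $y$.

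**Lemma 1.** We have
$$b(x,y)=\min\{T(S):S\text{ a wall for }(x,y)\}.$$
In particular, $b$ is symmetric and $T(x,y)\le b(x,y)+2$. Moreover, if $x'$ is an open neighbour of $x$ that is not adjacent to $y$, then $b(x',y)\le b(x,y)+5$.

*Proof.* Let $\gamma$ be an open right-most path from $x$ to $y$. Each fan is connected. The apex of the triangle to the right of the step $v_iv_{i+1}$ is the last site of the fan at $v_i$ and the first site of the fan at $v_{i+1}$, whenever these fans are defined. So $\partial^+\gamma$ is connected and contains neighbours of $x$ and $y$. It is disjoint from $\gamma$, so it is a wall.

For the converse we follow an interface, as in [BLPR, Y2]. Let $S$ be a wall. An open path avoiding $S$ also avoids $\hat S$. So $x$ and $y$ lie in one component $U$ of the complement of $\hat S$, and both border the curve between $U$ and $\hat S$. Follow this curve from $x$ to $y$ with $\hat S$ on the right, and list the successive hexagons on the left.

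These hexagons form an open path $\gamma$ in $U$. The fan at each visit consists of the hexagons seen on the right during that visit, so it is a nonempty subset of $\hat S$. Each step of $\gamma$ occurs when the curve passes the centre of the triangle to the right of that step, so no oriented edge is repeated. Thus $\gamma$ is right-most and $T(\partial^+\gamma)\le T(S)$. This proves the formula.

For the last claim, let $S$ be a wall for $(x,y)$, and let $\sigma$ be a shortest open path from $x$ to $y$ avoiding $S$. Exactly one neighbour $s$ of $x$ lies on $\sigma$. If $x'=s$, then $S\cup\{x\}$ is a wall for $(x',y)$.

Otherwise, add to $S$ the five neighbours of $x$ other than $s$. The resulting set $S'$ is connected, contains $x'$ and avoids $\sigma$. Choose a component of $S'\setminus\{x'\}$ that contains a neighbour of $y$. It also contains a neighbour of $x'$, and it avoids the open path $(x',\sigma)$. So it is a wall for $(x',y)$. ∎

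**Proof of part 1.** Fix $z\ne0$ and put $\rho=n^{1/4}$. By (A) and Borel–Cantelli, almost surely the following holds for all large $n$: every closed cluster meeting $B(0,n^2)$ has diameter at most $\rho$, and $\tilde0,\widetilde{nz}$ lie within $\rho$ of $0,nz$. Lemma 1 then gives
$$b(\tilde0,\widetilde{nz})\ge T(0,nz)-O(\rho).$$

For the upper bound, fix $\delta>0$. The pairs $([ikz],[(i+1)kz])$, $i\ge0$, form finitely many classes under lattice translations. For a large integer $k$, their mean passage times are all less than $k(\mu_p(z)+\delta)$. By dominated convergence, this stays true if paths are confined to a large fixed distance from their starting points.

The confined times are bounded and finitely dependent, so they obey the strong law of large numbers. Concatenation gives paths $\sigma_n$ from $0$ to $[nz]$ that stay within bounded distance of the segment from $0$ to $nz$ and satisfy
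$$\limsup_n T(\sigma_n)/n\le\mu_p(z)+\delta\quad\text{a.s.}$$

For large $n$, the set $\Gamma(\sigma_n)$ lies within $2\rho$ of that segment. It meets the lattice paths that extend the segment to infinity in the two directions. So it contains sites $x\in B(0,3\rho)$ and $y\in B(nz,3\rho)$. Then $\hat\sigma_n$ is a wall for $(x,y)$, and $b(x,y)\le T(\sigma_n)$.

Let $D$ be the set of sites in $B(0,3\rho)$. Both $x$ and $\tilde0$ lie in $D$ and have open paths leaving $B(0,5\rho)$. These paths meet $\Gamma(D)$, so $x$ and $\tilde0$ are joined by an open path inside $B(0,5\rho)$, which we may take to have $O(\rho^2)$ steps. The same holds for $y$ and $\widetilde{nz}$. Applying the last claim of Lemma 1 along these two paths gives
$$b(\tilde0,\widetilde{nz})\le T(\sigma_n)+O(\sqrt n).$$
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$. ∎

## 4. Counting open paths

In Sections 4–6 we work on $L(p)^{-1}\mathbb T$, with mesh $a=1/L(p)$ and with $p$ close to $1/2$. The time constant of this lattice is $L(p)\mu_p$. All limits in $p$ are taken as $p\downarrow 1/2$.

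For a set $S$, let $Z(S)$ be the maximal number of disjoint open paths that start at a site of $S$ and end at distance at least 1 from their starting points. Then $Z$ is increasing in $S$, and
$$Z(S\cup S')\le Z(S)+Z(S'),\qquad Z(S)\le T(S).$$
Also, $Z(S)$ depends only on the sites within distance 2 of $S$.

By (2), we can fix $\rho_0<1/2$ with $\psi_p(\rho_0)\le1/4$ for all $p$ close to $1/2$. Suppose that $S$ is covered by $m$ discs of radius $\rho_0$. Assign each path to a disc containing its starting point. The BK inequality gives
$$P_p(Z(S)\ge k)\le\binom{k+m-1}{k}4^{-k}\le2^{m-k}.\tag{4}$$

For a segment $I$, let $I^+$ be the set of sites within distance 1 of $I$. This set is connected. By (4), there is a constant $C_0$ such that, whenever $\ell\ge1$ and $I$ has length at most $\ell$,
$$E_pZ(I^+)\le C_0\ell,\qquad P_p(Z(I^+)>C_0\ell)\le2^{-\ell}.\tag{5}$$

A *$w\times h$ rectangle* is a set $R=[0,w]\times[0,h]$ in arbitrary Cartesian coordinates, with $w,h\ge3$. Words such as "bottom" and "left" refer to those coordinates. A *crossing* of $R$ is a simple arc in $R$ that runs along lattice edges from the bottom side to the top side, and meets these sides only at its ends. It is *open* if all sites on it are open. Let $N(R)$ be the maximal number of disjoint open crossings.

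We use two facts about $N(R)$.

**(a)** If every crossing has a site in $S$, then $N(R)\le Z(S)$. In particular $N(R)\le Z(R)$. So by (4), for fixed $w,h$, the variable $N(R)$ has exponential tails uniformly in $p$ and in the placement of $R$.

**(b)** There is a path $\sigma$ with $T(\sigma)\le N(R)$ that stays within distance $a$ of $R$, and whose ends lie within distance $a$ of the left and right sides. Indeed, by Menger's theorem some $N(R)$ sites meet all open crossings. After we close these sites, planar duality gives such a path made of closed sites.

## 5. Comparing rectangles

Disjoint crossings might lie at microscopic distance from one another, in which case quads would not distinguish them. The next lemma removes this difficulty. Its second step is a variant of the continuity argument of Schramm and Smirnov [SS, Appendix A].

**Lemma 2 (separation).** Let $R=[0,w]\times[0,h+1]$ and $R^-=[0,w]\times[0,h]$. For $a\le\varepsilon\le1/10$ and $k\ge1$,
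$$P_p(N(R)\ge k)\le P_p\big(R^-\text{ has }k\text{ open crossings at mutual distances}>\varepsilon\big)+k\psi_p(3\varepsilon).$$

*Proof.* A crossing $\alpha$ of $R$ cuts the strip $\mathbb R\times[0,h+1]$ into a left part and a right part. Write $\alpha<\gamma$ if $\gamma$ lies strictly to the right of $\alpha$. Write $\alpha\ll\gamma$ if, in addition, $\gamma$ avoids the closed collar
$$V(\alpha)=\{z\in R^-:\operatorname{dist}(z,\alpha\cap R^-)\le\varepsilon\}.$$
The relation $\alpha\ll\gamma$ persists if $\alpha$ is replaced by a crossing weakly to its left, because any segment in $R^-$ from that crossing to $\gamma$ meets $\alpha$.

For $1\le i\le k$, let $H_i$ be the event that $R$ has open crossings
$$\gamma_1\ll\dots\ll\gamma_i<\gamma_{i+1}<\dots<\gamma_k.$$
Then $H_1=\{N(R)\ge k\}$, and $H_k$ implies the event on the right side of the lemma. It suffices to show that $P_p(H_i\setminus H_{i+1})\le\psi_p(3\varepsilon)$.

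*Step 1: reduction to one crossing.* Let $\alpha_1$ be the leftmost open crossing, and let $\alpha_{j+1}$ be the leftmost open crossing with $\alpha_j\ll\alpha_{j+1}$. From the other side, let $\alpha'_k>\alpha'_{k-1}>\cdots$ be the successive rightmost disjoint open crossings.

On $H_i$, the crossings $\alpha_i<\alpha'_{i+2}$ exist. Condition on their values $\alpha<\alpha'$. (If $i=k-1$, omit $\alpha'$ and all constraints involving it.) This conditioning concerns only sites on or left of $\alpha$ and on or right of $\alpha'$. The sites strictly between them are therefore still independent and open with probability $p$.

Call an arc *admissible* if it runs along lattice edges in $R$, lies strictly between $\alpha$ and $\alpha'$, and has only open sites. Edges lying along the bottom side are ignored. Put $V=V(\alpha)$. On $H_i\setminus H_{i+1}$, there is an admissible crossing $\gamma$, but every admissible crossing meets $V$.

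*Step 2: this forces an arm at a location known in advance.* Explore from the bottom side, stopping at $V$. That is, let $K$ be the union of all admissible arcs, possibly single points, that start on the bottom side and do not meet $V$ before their last point. This reveals only the sites of $K$ and some closed sites. The unrevealed sites keep their law.

From each point $z$ of the finite set $K\cap V$, move straight towards a nearest point of $\alpha\cap R^-$, and let $z^*$ be the first point of $\alpha$ reached. The segment $[z,z^*]$ has length at most $\varepsilon$, lies in $V$, and is weakly to the right of $\alpha$. If $K\cap V\neq\emptyset$, choose $x\in K\cap V$ so that $x^*$ is furthest along $\alpha$ from the bottom. This choice depends only on the exploration. Let $\sigma\subset K$ be an arc from the bottom to $x$ that meets $V$ only at $x$.

Now suppose that $H_i\setminus H_{i+1}$ occurs. Let $y$ be the last point of $\gamma$ in $K$, and let $\gamma'$ be the part of $\gamma$ from $y$ to the top. Then $y\in V$. Otherwise either $K$ would extend further along $\gamma$, or $y$ would be on the top side and some admissible crossing would avoid $V$.

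The curve $\sigma\cup[x,x^*]$ joins the bottom to $x^*$, and the curve $\gamma'\cup[y,y^*]$ joins the top to $y^*$. Both lie in the closed right part of the strip, and $y^*$ comes no later than $x^*$ along $\alpha$. By planarity the two curves meet.

The set $\sigma\setminus\{x\}$ lies in $K\setminus V$, which the second curve avoids. So they meet on $[x,x^*]$, and $\gamma'$ passes within $2\varepsilon$ of $x$.

The sites of $\gamma'\setminus\{y\}$ are open and outside $K$, hence unrevealed. Since $x$ is at distance at least 1 from the top side, they contain an open path from $B(x,3\varepsilon)$ to the complement of $B(x,1/2)$. Given the exploration, such a path of unrevealed sites exists with probability at most $\psi_p(3\varepsilon)$. ∎

Define
$$\overline n(w,h)=\limsup_p\,\sup_R E_pN(R),\qquad \underline n(w,h)=\liminf_p\,\inf_R E_pN(R),$$
where $R$ ranges over $w\times h$ rectangles of all positions and orientations. Both are finite by (a).

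**Lemma 3.** $\overline n(w,h+4)\le\underline n(w+4,h)$.

*Proof.* Take sequences $(p_j,R_j)$ and $(p'_j,R'_j)$ realizing the two sides. After lattice translations and passing to subsequences, $R_j\to R$ and $R_j'\to R'$. Use coordinates in which $R=[0,w]\times[0,h+4]$, and put
$$R_0=[-1,w+1]\times[1,h+2].$$
Fix $k$ and $\varepsilon$, and tile $R_0$ by a grid of closed cells of diameter less than $\varepsilon/3$. Consider the finitely many quads that are unions of cells and whose marked arcs are one cell edge on the bottom of $R_0$ and one on its top. Let $A$ be the event that some $k$ pairwise disjoint quads of this family are all crossed.

For large $j$, if $R_j^-$ has $k$ open crossings at mutual distances greater than $\varepsilon$, then $A$ occurs. Indeed, each contains an arc crossing $R_0$ within the open hexagons. Take the union of the cells meeting this arc and fill in its holes. This gives a crossed quad of the family. The $k$ unions are disjoint and all touch $\partial R_0$, so none lies in a hole of another, and the quads are disjoint.

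Let $g$ be a rigid motion that makes $gR_0$ concentric and parallel with $R'$. Then $gR_0$ is strictly narrower and strictly taller than $R'$. Disjoint quads are at positive distance from each other. So for large $j$ the moved event $gA$ implies $N(R'_j)\ge k$.

Since $P^*(A)=P^*(gA)$, Lemma 2 gives
$$\limsup_jP_{p_j}(N(R_j)\ge k)\le\liminf_jP_{p'_j}(N(R'_j)\ge k)+k\limsup_p\psi_p(3\varepsilon).$$
Let $\varepsilon\to0$ using (2). Then sum over $k\geq 1$, using the uniform tails in (a). ∎

## 6. The limit of the time constant

We prove part 2 with
$$\nu=\inf_{w,h\ge10}\frac{\overline n(w,h)+C_0h}{w}<\infty.$$
By Lemma 3,
$$\underline n(w,h)\ge\nu(w-4)-C_0(h+4)\qquad(w\ge14,\ h\ge10).\tag{6}$$

### Upper bound

Given $\delta>0$, choose $w,h\ge10$ with $\overline n(w,h)+C_0h<(\nu+\delta)w$. Cover an $\ell\times h$ rectangle $R$ by a row of $\lceil\ell/w\rceil$ rectangles $R_i$ of size $w\times h$, with right sides $I_i$. A crossing of $R$ lies in one $R_i$ or meets some $I_i$. Hence
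$$N(R)\le\sum_i\big(N(R_i)+Z(I_i^+)\big).$$
For $p$ close to $1/2$, each summand has mean at most $(\nu+\delta)w$. The variances are uniformly bounded by (4), and nonconsecutive summands are independent. So for all such $p$, all $\ell\ge w$ and every $\ell\times h$ rectangle $R$,
$$E_p\big(N(R)-(\nu+\delta)\ell\big)_+\le C_\delta\sqrt\ell,\tag{7}$$
where $C_\delta$ does not depend on $p$, $\ell$ or $R$.

Let $|u|=1$, and take $R$ with $0$ and $\ell u$ as the midpoints of its left and right sides. By (b), $T(0,\ell u)\le N(R)+C(p,h)$. Letting $\ell\to\infty$ gives $L(p)\mu_p(u)\le\nu+\delta$. Thus
$$\limsup_p\,\sup_{|u|=1}L(p)\mu_p(u)\le\nu.\tag{8}$$

### Concentration

For distinct $x,y\in B(0,3)$ and large $r$, let $X_r(x,y)$ be the minimum of $Z(\gamma)$ over paths $\gamma$ in $B(0,4r)$ from $[rx]$ to $[ry]$.

**Lemma 4.** $\displaystyle\lim_{r\to\infty}\limsup_pE_p\Big|\frac{X_r(x,y)}r-\nu|x-y|\Big|=0$.

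*Proof.* Write $X=X_r(x,y)$ and $\ell=r|x-y|$. We bound the mean of $X$ from below and its upper tail from above.

Translate the minimization problem by $0,v,\dots,(m-1)v$, where $v=[ry]-[rx]$. This is a lattice vector, so each of the $m$ minima has the law of $X$. The minimizers concatenate to a path that stays within $8r$ of the line through its ends.

For $p$ close to $1/2$, this path traverses an $(m\ell-1)\times17r$ rectangle from left to right, so it shares a site with each crossing of that rectangle. By (a), subadditivity of $Z$ and (6),
$$m\liminf_pE_pX\ge\nu(m\ell-5)-C_0(17r+4).$$
Letting $m\to\infty$ gives $\liminf_pE_pX\ge\nu\ell$.

Next, take $\delta,h$ as in (7). Let $R$ be the $\ell\times h$ rectangle whose left and right sides $I,J$ have midpoints $rx,ry$. With $\sigma$ as in (b), the set $I^+\cup\sigma\cup J^+$ is connected, contains $[rx]$ and $[ry]$, and lies in $B(0,4r)$ for large $r$. Hence
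$$X\le N(R)+Z(I^+)+Z(J^+).$$
By (5) and (7), and since $\delta$ is arbitrary, $r^{-1}\limsup_pE_p(X-\nu\ell)_+\to0$. The lemma follows from the identity $|t|=2t_+-t$. ∎

### Lower bound

An *$r$-step* is a self-avoiding path whose last site is its first site at distance at least $r$ from its start. Let $G(r,k)$ be the decreasing event that some $r$-step $\gamma$ starting in $B(0,r)$ has $T(\gamma)<k$. The following path-counting argument is classical; compare [GK, K2].

**Lemma 5.** Let $r\ge1$, $k>0$ and $0<\eta<1$. If $P_p(G(r,k))\le100^{-1/\eta}$, then
$$L(p)\mu_p(u)\ge\frac{(1-\eta)k}{r+1}\qquad\text{for all }|u|=1.$$

*Proof.* A self-avoiding path from $0$ to $[j(r+1)u]$ begins with $j$ disjoint $r$-steps, each starting at the site after the end of the previous one. Record the squares of the grid $r\mathbb Z^2$ in which they start. There are at most $25^j$ possible records. Each square can be moved into $B(0,r)$ by a lattice translation.

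By BK, the probability that some such path has at least $\eta j$ steps with $T<k$ is therefore at most
$$25^j\,2^j\,P_p(G(r,k))^{\eta j}\le2^{-j}.$$
Outside this event, $T(0,j(r+1)u)\ge(1-\eta)jk$. Let $j\to\infty$. ∎

First take $k=1$ and $\eta=1/2$. By (3), Lemma 5 applies for some fixed large $r$ and all $p$ close to $1/2$. Together with (8), this shows $\nu>0$.

Now fix $\eta\in(0,1/4)$ so small that
$$t:=\nu(1-2\eta)-(2C_0+1)\eta>0,$$
and let $\Lambda=\eta\mathbb Z^2\cap B(0,3)$. With probability tending to 1, as first $p\downarrow1/2$ and then $r\to\infty$, both of the following hold.

- $X_r(x,y)\ge(\nu|x-y|-\eta)r$ for all distinct $x,y\in\Lambda$. This follows from Lemma 4, since $\Lambda$ is a fixed finite set.
- $Z(I^+)\le C_0\eta r$ for every segment $I$ of length at most $\eta r$ from a point of $r\Lambda$ to a point of $\mathbb Z^2$. This follows from (5), since there are $O(r^2)$ such segments.

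Assume both, and let $\gamma$ be an $r$-step from $x'\in B(0,r)$ to $y'$. Let $x,y\in\Lambda$ be nearest to $x'/r$ and $y'/r$, so that $|x-y|\ge1-2\eta$. Let $I$ join $rx$ to the point of $\mathbb Z^2$ nearest $x'$, and define $J$ likewise from $ry$ and $y'$.

For large $r$, both segments have length at most $\eta r$, and $I^+\cup\gamma\cup J^+$ connects $[rx]$ to $[ry]$ inside $B(0,4r)$. Hence
$$T(\gamma)\ge Z(\gamma)\ge X_r(x,y)-Z(I^+)-Z(J^+)\ge tr.$$
Thus $\lim_{r\to\infty}\limsup_pP_p(G(r,tr))=0$, and Lemma 5 gives
$$\liminf_p\,\inf_{|u|=1}L(p)\mu_p(u)\ge(1-\eta)t.$$
The right side tends to $\nu$ as $\eta\to0$. Together with (8), this proves part 2. ∎

## 7. The Wulff crystal

Let $0<\delta<\nu$. By parts 1 and 2, for $p$ close to $1/2$ and all $z$,
$$(\nu-\delta)|z|\le L(p)\beta_p(z)\le(\nu+\delta)|z|.$$
The same bounds hold for lengths of curves. The least Euclidean length of a Jordan curve enclosing area 1 is $2\sqrt\pi$, so
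$$2\sqrt\pi(\nu-\delta)\le L(p)\varphi_p\le2\sqrt\pi(\nu+\delta).$$
The definition of $W_p$ likewise gives
$$B(0,\nu-\delta)\subset L(p)W_p\subset B(0,\nu+\delta).$$
Normalizing the area and letting $\delta\to0$ proves part 3. ∎

## References

[AS] D. Ahlberg and J. E. Steif, with an appendix by G. Pete, Scaling limits for the threshold window: when does a monotone Boolean function flip its outcome? *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017); arXiv:1405.7144.

[BLPR] M. Biskup, O. Louidor, E. B. Procaccia and R. Rosenthal, Isoperimetry in two-dimensional percolation. *Comm. Pure Appl. Math.* 68 (2015), 1483–1531.

[CCD] J. T. Chayes, L. Chayes and R. Durrett, Critical behavior of the two-dimensional first passage time. *J. Stat. Phys.* 45 (1986), 933–951.

[DC] H. Duminil-Copin, Limit of the Wulff crystal when approaching criticality for site percolation on the triangular lattice. *Electron. Commun. Probab.* 18 (2013), no. 93.

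[G] G. Grimmett, *Percolation*, 2nd ed. Springer, 1999.

[GK] G. Grimmett and H. Kesten, First-passage percolation, network flows and electrical resistances. *Z. Wahrsch. Verw. Gebiete* 66 (1984), 335–366.

[GPS1] C. Garban, G. Pete and O. Schramm, The scaling limits of near-critical and dynamical percolation. *J. Eur. Math. Soc.* 20 (2018), 1195–1268; arXiv:1305.5526.

[GPS2] C. Garban, G. Pete and O. Schramm, The scaling limits of the minimal spanning tree and invasion percolation in the plane. *Ann. Probab.* 46 (2018); arXiv:1309.0269.

[K1] H. Kesten, *Percolation Theory for Mathematicians*. Birkhäuser, 1982.

[K2] H. Kesten, Aspects of first passage percolation. *Lecture Notes in Math.* 1180, Springer, 1986, 125–264.

[K3] H. Kesten, Scaling relations for 2D-percolation. *Comm. Math. Phys.* 109 (1987), 109–156.

[MM] I. Manolescu and M. Mohanarangan, The Wulff crystal of self-dual FK-percolation becomes round when approaching criticality. arXiv:2603.16318.

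[N] P. Nolin, Near-critical percolation in two dimensions. *Electron. J. Probab.* 13 (2008), 1562–1623.

[SS] O. Schramm and S. Smirnov, On the scaling limits of planar percolation. *Ann. Probab.* 39 (2011), 1768–1814.

[Y1] C.-L. Yao, Convergence of limit shapes for 2D near-critical first-passage percolation. *Ann. Inst. H. Poincaré Probab. Statist.* (2024); arXiv:2104.01211.

[Y2] C.-L. Yao, Limit of the Wulff crystal when approaching criticality for isoperimetry in 2D percolation. arXiv:2303.04401.

[Y3] C.-L. Yao, The loop-ensemble scaling limits of near-critical percolation in the plane. arXiv:2611.15209.
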